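\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fourier restriction to arbitrarily oscillating curves]{Uniform restriction of the Fourier transform to arbitrarily oscillating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be any $C^n$ function on an interval, let $\gamma(t)=(t,\dots,t^{n-1},\phi(t))$, and let $I_j$ be the components of $\{\phi^{(n)}\ne0\}$. We prove that
$$\sum_j c_j\int_{I_j}|\hat f(\gamma(t))|^q|\phi^{(n)}(t)|^{\frac2{n(n+1)}}dt\le C_{n,p}\|c\|_{\ell^{(n+1)/2}}\|f\|_{L^p(\R^n)}^q$$
for $c_j\ge0$, $1<p<\frac{n^2+n+2}{n^2+n}$ and $q=\frac2{n^2+n}p'$. The constant does not depend on the curve, and the dependence on $c$ is optimal. The same is proved, with the optimal sequence space, for curves $(t,\dots,t^k,\phi(t))$ with vector-valued $\phi$. This strengthens the theorems of Sj\"olin, Chen--Fan--Wang and Jesurum on smooth curves. It also determines the exact logarithmic damping needed for Gevrey curves.
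\end{abstract}

\maketitle

\section{Introduction}

Given a curve $\gamma:I\to\R^n$, $n\ge2$, and a weight $w\ge0$, the restriction problem asks whether
\begin{equation}\label{restriction}
\Big(\int_I|\hat f(\gamma(t))|^qw(t)\,dt\Big)^{1/q}\le C\|f\|_{L^p(\R^n)}
\end{equation}
for all Schwartz functions $f$. Put
$$D_m=\frac{m(m+1)}2,\quad D=D_n,\quad \tau=\det[\gamma',\dots,\gamma^{(n)}],\quad w_\varepsilon=|\tau|^{\frac1D+\varepsilon},$$
so that $w_0\,dt$ is affine arclength. For compact curves with $\tau\neq0$, Sj\"olin \cite{Sj} and Drury \cite{Dr} proved \eqref{restriction} for
\begin{equation}\label{range}
1\le p<1+1/D,\qquad 1\le q\le p'/D,
\end{equation}
and this range cannot be enlarged (see \cite{ACK}). Bounds with $w=w_0$ on the line $q=p'/D$ are known for several classes of curves with limited oscillation, such as convex plane curves \cite{Sj}, monomial curves \cite{BOS1} and polynomial curves \cite{DW,St}. For \emph{simple curves} $(t,\dots,t^{n-1},\phi(t))$ they are known under monotonicity conditions (\cite{BOS2}, and \cite{Ob} in a smaller range) and for analytic $\phi$ of bounded frequency \cite{dDS}.

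For oscillating curves such bounds may fail. Sj\"olin \cite{Sj} for $n=2$, and Chen, Fan and Wang \cite[Theorem 1]{CFW} for $n\ge3$, showed that every compact smooth simple curve nevertheless satisfies \eqref{restriction} in the range \eqref{range} if $w=w_\varepsilon$ with $\varepsilon>0$, or if $w=w_0$ and $q<p'/D$. Jesurum \cite{Je} extended this to all smooth curves. Both \cite{CFW} and \cite{Je} also have versions for H\"older classes $C^N$, $N>n$. In these works the curve is cut into good arcs, smoothness is used to count the arcs, and the bounds for the arcs are added. The resulting constants depend on the curve.

We show that the arcs combine more efficiently than by addition, and we find the optimal rule. Fix $0\le k\le n-1$ and consider
\begin{equation}\label{curve}
\gamma(t)=(t,t^2,\dots,t^k,\phi(t)),\qquad \phi:I\to\R^{n-k}.
\end{equation}
Simple curves correspond to $k=n-1$, graphs to $k=1$, and arbitrary curves to $k=0$. As in \cite{DW}, let $L_m=\det(\gamma_a^{(b)})_{1\le a,b\le m}$. An interval is \emph{admissible} if $\gamma$ is $C^n$ on it and $L_{k+1},\dots,L_n$ have no zeros there. For simple curves the latter condition just says $\phi^{(n)}\ne0$. Let
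$$\sigma=1-D_k/D,$$
which equals $2/(n+1)$ for simple curves.

\begin{thm}\label{main}
Let $\gamma$ be as in \eqref{curve}, let $I_j$ be disjoint admissible intervals, and let $1<p<1+1/D$. The following hold with $C$ depending only on $n$ and $p$.

(i) If $q=p'/D$, then for all $c_j\ge0$,
\begin{equation}\label{damped}
\sum_jc_j\int_{I_j}|\hat f(\gamma(t))|^qw_0(t)\,dt\le C\|c\|_{\ell^{1/\sigma}}\|f\|_p^q.
\end{equation}

(ii) If $1\le q<p'/D$, $\beta=\frac{p'-Dq}{p'-D_kq}$ and $\mu_j=\int_{I_j}w_0$, then
$$\sum_j\int_{I_j}|\hat f(\gamma(t))|^qw_0(t)\,dt\le C\|\mu\|_{\ell^\beta}^{1-Dq/p'}\|f\|_p^q.$$
\end{thm}

No compactness and no regularity beyond $C^n$ is assumed, and the size of $\tau$ may vary arbitrarily on each $I_j$. Adding uniform bounds for the separate arcs gives \eqref{damped} with $\|c\|_{\ell^1}$, so the point of the theorem is the case $k\ge1$. For simple curves the damping can also be taken to be a function of the torsion.

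\begin{thm}\label{count}
Let $n\ge3$ and let $\gamma$ be a simple curve with $\phi\in C^n(I)$. Let $N(r)$ be the number of components of $\{\phi^{(n)}\neq0\}$ on which $|\phi^{(n)}|$ takes a value $\ge r$. Then \eqref{restriction} holds for $1<p<1+1/D$, $q=p'/D$ and
$$w(t)=|\phi^{(n)}(t)|^{\frac2{n(n+1)}}\,N\big(|\phi^{(n)}(t)|\big)^{-\frac2{n+1}},$$
with $C$ depending only on $n$ and $p$. Here $w=0$ where $\phi^{(n)}=0$ or $N=\infty$.
\end{thm}

These statements are sharp in the following sense.

\begin{pro}\label{sharp}
For any $c_1,\dots,c_N>0$ there are a smooth curve \eqref{curve}, disjoint admissible intervals $I_1,\dots,I_N$ and $f\ne0$ for which the left side of \eqref{damped} is at least $C_{n,p}^{-1}\|c\|_{\ell^{1/\sigma}}\|f\|_p^q$. The exponent $\beta$ in Theorem \ref{main} cannot be increased, and the exponent $\frac2{n+1}$ in Theorem \ref{count} cannot be decreased.
\end{pro}

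Theorem \ref{main} implies the results of \cite{Sj,CFW,Je} on $C^\infty$ curves quoted above; see Section \ref{examples}. It also tells when the factor $|\tau|^\varepsilon$ can be replaced by a logarithm. Let $G^\kappa$ be the Gevrey class of functions on $[0,1]$ with $|\varphi^{(m)}|\le B^{m+1}m!^\kappa$ for some $B$ and all $m\ge0$.

\begin{cor}\label{classes}
Let $1<p<1+1/D$ and $q=p'/D$.

(i) Let $\kappa>1$ and let $\Theta:[0,\infty)\to[0,1]$ be nondecreasing. Every curve \eqref{curve} with $\phi\in G^\kappa$ satisfies \eqref{restriction} with $w=\Theta(|\tau|)w_0$ if and only if
$$\Theta(r)=O\big((\log\tfrac1r)^{-\kappa\sigma}\big),\quad r\to0^+.$$

(ii) The best constant in \eqref{restriction} with $w=w_0$, over all curves \eqref{curve} with $\phi$ a polynomial of degree at most $N$, is comparable to $N^{\sigma/q}$ as $N\to\infty$.
\end{cor}

All optimality statements refer to classes of curves. We do not characterize the weights allowed on one given curve, and we do not treat Lorentz space bounds at $p=1+1/D$.

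The proofs rest on three lemmas. Write $Tg(x)=\int e^{ix\cdot\gamma(t)}g(t)\,dt$ and $Q=p'$, so that $Q>D+1\ge2n$. The first lemma deals with a single arc.

\begin{lem}\label{onearc}
If $J$ is a compact admissible interval and $q=Q/D$, then
$$\|T(gw_01_J)\|_Q\le C\|g\|_{L^{q'}(J,w_0dt)}.$$
\end{lem}

The second concerns $k$ arcs whose last $n-k$ coordinates are unrelated to each other.

\begin{lem}\label{multi}
Let $k\ge2$. Let $J_1,\dots,J_k$ be compact admissible intervals with $0<|J_i|\le\dist(J_i,J_l)$ for $i\ne l$, and put
$$V=\prod_{i<l}\dist(J_i,J_l),\qquad\rho=Q-2k+2,\qquad\alpha=\rho-1-(D-D_k).$$
If $|\tau|\ge\tau_0>0$ on $E\subset J_1$, $|g_1|\le1_E$ and $g_i\in L^2(J_i)$ for $i\ge2$, then
\begin{equation}\label{eqmulti}
\int_{\R^n}|Tg_1|^\rho\prod_{i=2}^k|Tg_i|^2\,dx\le C\,\frac{|E|^\alpha}{\tau_0V}\prod_{i=2}^k\|g_i\|_2^2.
\end{equation}
\end{lem}

The third combines any number of arcs. Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and let $\|\cdot\|_{a,b}$ be the norm of $L^a_{x''}(L^b_{x'})$.

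\begin{lem}\label{many}
Let $k\ge2$, let $I_j$ be finitely many disjoint compact admissible intervals, and let $m_j>0$ satisfy $\sum m_j\le1$. Suppose $E\subset\bigcup I_j$ and $|\tau|\ge m_j^{D_k-D}$ on $E\cap I_j$. Then
\begin{equation}\label{mixed}
\|Tg\|_{a,b}\le C|E|^{1-\frac{D-D_k}a-\frac{D_k}b},\qquad|g|\le1_E,
\end{equation}
for $(a,b)$ in a neighborhood of $(Q,Q)$ that depends only on $n$ and $Q$.
\end{lem}

All three proofs use the broad--narrow dichotomy of Bourgain and Guth \cite{BG}, which Ham and Lee \cite{HL} applied to curves. We cut the curve into parts of equal mass, so that no rescaling is needed. In Lemma \ref{multi} the relevant Jacobian may vanish, and we control its zero set by counting signs. In Lemma \ref{many} we expand a $k$-fold product and truncate, in each term, only the factor coming from the shortest arc. This preserves orthogonality however unequal the arcs are. The dyadic levels of the weight are then summed by off-diagonal decay, as in Stovall \cite{St}.

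Sections \ref{secone}--\ref{secmany} contain the proofs of the three lemmas, and Section \ref{secthm} those of the theorems. Proposition \ref{sharp} and Corollary \ref{classes} are proved in Section \ref{examples}, apart from a lemma on Gevrey functions which is left to Section \ref{appendix}. Until Section \ref{examples}, the positive constants $C$ and $c$ depend only on $n$, the exponents, and any indicated subscripts.

\section{Proof of Lemma \ref{onearc}}\label{secone}

We begin with tools that are used throughout. Denote Wronskians by $\Wr$, the empty one being $1$. Jacobi's identity reads
\begin{equation}\label{jacobi}
\Big(\frac{\Wr(v_1,\dots,v_i,f)}{\Wr(v_1,\dots,v_{i+1})}\Big)'=\frac{\Wr(v_1,\dots,v_i)\Wr(v_1,\dots,v_{i+1},f)}{\Wr(v_1,\dots,v_{i+1})^2}.
\end{equation}
Call $v=(v_1,\dots,v_m)\in C^{m-1}(J)$ a \emph{Markov system} if $\Wr(v_1,\dots,v_i)$ has no zeros for $1\le i\le m$. On an admissible interval both $\gamma'$ and $\phi^{(k+1)}$ are Markov systems, and $\tau$ is a positive constant times $\Wr(\phi^{(k+1)})$.

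For $f$ in the span of a Markov system and $0\le i<m$, let $\partial_if$ be the quotient differentiated in \eqref{jacobi}. Then $\partial_0f=f/v_1$, the function $\partial_{m-1}f$ is constant, and $(\partial_if)'$ is a nonvanishing multiple of $\partial_{i+1}f$. Rolle's theorem gives the classical facts (see \cite{KS}) that a nonzero $f$ has at most $m-1$ zeros counted with multiplicity, and that each $\partial_if$ vanishes identically or has at most $m-1$ zeros.

A \emph{form} on a product of $r\le n$ admissible intervals is a real multilinear function of $\gamma'(t_1),\dots,\gamma'(t_r)$. Its \emph{derived functions} are obtained by applying one of $\partial_0,\dots,\partial_{n-1}$ in each variable. A \emph{box} is a product of compact intervals, which may be points. A box is \emph{pure} for a form if every derived function has constant sign ($+$, $-$ or $0$) on it. The form itself then has constant sign. By \emph{blocks} we mean nondegenerate compact intervals with disjoint interiors. Part (a) below is a variant of Thom's lemma.

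\begin{lem}\label{signs}
(a) A box is pure if each derived function has the same sign at all its vertices.

(b) Choose $K$ blocks in each of $r'$ of the variables, and fix the other variables. Then at most $CK^{r'-1}$ of the resulting $K^{r'}$ boxes are not pure.
\end{lem}

\begin{proof}
(a) Consider one variable. The function $\partial_{n-1}f$ is constant. If $\partial_{i+1}f$ has constant sign, then $\partial_if$ is monotone. Having equal signs at the endpoints, it has constant sign too. For several variables, apply this to one variable after another.

(b) By (a), a box that is not pure has an edge at whose ends some derived function has different signs. The edges lie on $O(K^{r'-1})$ lines. On each line the derived function vanishes identically or has at most $n-1$ zeros, so only $O(1)$ edges are affected.
\end{proof}

\begin{lem}\label{length}
Let $v$ be a Markov system on $J$ with $m\ge2$. Let $t_1,\dots,t_m\in J$ be distinct, and let $u(t)$ be the coordinate vector of $v(t)$ in a basis $b_1v(t_1),\dots,b_mv(t_m)$, where $b_l\neq0$. Then
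$$\int_J\big(|\Wr(u)|/|u|_\infty^m\big)^{1/D_{m-1}}dt\le C_m.$$
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,m\}$ let $W_S$ be the Wronskian of $(u_l)_{l\in S}$. It has no zero other than the nodes $t_l$. Otherwise a nontrivial combination of these $u_l$ would have a zero of order $|S|$ and would also vanish at $m-|S|$ nodes.

For an ordering $l_1,\dots,l_m$ of the indices, put $S_i=\{l_1,\dots,l_i\}$ and $r_i=W_{S_{i-1}\cup\{l_{i+1}\}}/W_{S_i}$, $1\le i<m$. By \eqref{jacobi},
$$|r_i'|=\frac{|W_{S_{i-1}}W_{S_{i+1}}|}{W_{S_i}^2},\qquad\text{so}\qquad\prod_{i=1}^{m-1}|r_i'|^{m-i}=\frac{|\Wr(u)|}{|u_{l_1}|^m}.$$
Each $r_i$ is monotone on each interval free of nodes, so $\int_{|r_i|\le1}|r_i'|\le2(m+1)$. At a point which is not a node, choose $l_1,l_2,\dots$ successively to maximize $|W_{S_i}|$. At that point $|u_{l_1}|=|u|_\infty$ and all $|r_i|\le1$. Now split $J$ according to the ordering and use H\"older's inequality, noting that $\sum(m-i)=D_{m-1}$.
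\end{proof}

Let $\Delta(t)=\det[\gamma'(t_1),\dots,\gamma'(t_n)]$. If $\Delta$ has no zero on a box $B$, then $t\mapsto\sum\gamma(t_l)$ is injective on $B$. Indeed, $\sum(\gamma(t_l)-\gamma(t'_l))=\sum(t_l-t_l')\bar v_l$, where the $\bar v_l$ are averages of $\gamma'$, and $\det[\bar v_l]$ is an average of $\Delta$. The Hausdorff--Young inequality therefore gives
\begin{equation}\label{HY}
\Big\|\int_Be^{ix\cdot\sum\gamma(t_l)}G(t)\,dt\Big\|_{a'}\le C\Big(\int_B|G|^a|\Delta|^{1-a}dt\Big)^{1/a},\quad1\le a\le2.
\end{equation}
We use the broad--narrow dichotomy in the form
\begin{equation}\label{BG}
\Big|\sum_{i=1}^Kz_i\Big|\le M\max_i|z_i|+K\max_{\#\mathcal B=M}\min_{i\in\mathcal B}|z_i|,\qquad M\le K.
\end{equation}
The two terms on the right are called narrow and broad. Finally, $\mathbb B$ denotes a large ball in $\R^n$. Integrating over $\mathbb B$ makes best constants finite, and our bounds for them will not depend on $\mathbb B$.

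\begin{proof}[Proof of Lemma \ref{onearc}]
Let $\|g\|_{L^{q'}(w_0dt)}=1$ and $F_B=T(gw_01_B)$. We claim that, for $M=M(n)$ large, any family $\mathcal B$ of $M$ blocks in $J$ satisfies
\begin{equation}\label{broadone}
\big\|\min_{B\in\mathcal B}|F_B|\big\|_Q\le C.
\end{equation}
Pick an interior point $s_i$ of each block. Any $n$ of the vectors $\gamma'(s_i)$ are independent. For such vectors, Forster's theorem \cite{Fo} provides a linear map $U$ with $|\det U|=1$ such that the unit vectors $y_i=U\gamma'(s_i)/|U\gamma'(s_i)|$ satisfy $\sum y_i\otimes y_i=(M/n)\mathrm{Id}$. By the Cauchy--Binet formula, the mean of $\det[y_{i_1},\dots,y_{i_n}]^2$ over all $M^n$ tuples is $n!/n^n$. Put $\|\xi\|=|U\xi|_\infty$. It follows that at least $cM^n$ boxes $B_1\times\dots\times B_n$, $B_l\in\mathcal B$, contain a point where
\begin{equation}\label{transversal}
|\Delta(t)|>c\prod_l\|\gamma'(t_l)\|.
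\end{equation}
This inequality is decided by the signs of the $2n^n$ forms $\Delta\pm c\prod_l(U\gamma'(t_l))_{i_l}$. By Lemma \ref{signs}(b), for large $M$ it holds on the whole of one such box.

Take a point $t$ of this box and apply Lemma \ref{length} to the basis $\gamma'(t_l)/\|\gamma'(t_l)\|$. Its determinant is comparable to $1$, so $|u|_\infty\le C\|\gamma'\|$ by Cramer's rule. Hence $H=(|\tau|/\|\gamma'\|^n)^{1/D_{n-1}}$ satisfies $\int_JH\le C$. With $a'=Q/n$, \eqref{HY} and \eqref{transversal} give
$$\Big\|\prod_lF_{B_l}\Big\|_{Q/n}^{1/n}\le C\big\|gw_0\|\gamma'\|^{-n/Q}\big\|_a=C\big\|gw_0^{1/q'}H^{D_{n-1}/Q}\big\|_a\le C,$$
because $1/a=1/q'+D_{n-1}/Q$. This proves \eqref{broadone}.

Let $A$ be the best constant in the lemma with $L^Q(\mathbb B)$ on the left. Cut $J$ into $K$ blocks with equal values of $\int_B|g|^{q'}w_0$. By \eqref{BG}, \eqref{broadone} and $\max|F_B|^Q\le\sum|F_B|^Q$,
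$$A\le MK^{1/Q-1/q'}A+C_K.$$
The condition $Q>D+1$ means $q'<Q$. Taking $K$ large gives $A\le C$.
\end{proof}

\section{Proof of Lemma \ref{multi}}\label{secmulti}

Put $m=n-k$, $d=m+1$ and $\nu=km+D_{m-1}$. Then
$$\rho\ge2d,\qquad\alpha=\rho-d-\nu=Q-D+D_{k-2}>1.$$
We first show that the Jacobian is large on a fixed proportion of tuples.

\begin{lem}\label{large}
In the setting of Lemma \ref{multi}, for every $t\in J_2\times\dots\times J_k$,
$$\big|\{s\in E^d:|\Delta(s,t)|>c\,\tau_0V|E|^\nu\}\big|\ge c|E|^d.$$
\end{lem}

\begin{proof}
Assume $|E|>0$. Let $R(s)=\prod_{i\ge2}(s-t_i)$ and $R_0=\min_{J_1}|R|$, so that $|R|\le2^kR_0$ on $J_1$. Let $P$ be the $\R^m$-valued polynomial of degree at most $k-2$ that agrees with $\phi'$ at $t_2,\dots,t_k$. Put $y=(\phi'-P)/R$ and $Y(s)=\det[(1,y(s_l))]_{l=1}^d$. Row operations give
\begin{equation}\label{factor}
|\Delta(s,t)|=k!\prod_{2\le i<l}|t_i-t_l|\prod_{l=1}^d|R(s_l)|\,|Y(s)|\ge VR_0^m|Y(s)|.
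\end{equation}
Nontrivial combinations of $R$ and the components of $\phi'-P$ have finitely many zeros in $J_1$, so $Y\ne0$ almost everywhere.

Say that $s\in E^d$ dominates $s'\in E$ if replacing any one $s_l$ by $s'$ does not increase $|Y|$. Among any $d+1$ points, some $d$ dominate the remaining one. By symmetry, a random $s$ dominates a random $s'$ with probability at least $1/(d+1)$. Hence all $s$ in a set of measure $c|E|^d$ dominate a set $E_s\subset E$ of measure at least $c|E|$. Fix such an $s$ with $Y(s)\neq0$. By \eqref{factor} it suffices to prove
\begin{equation}\label{goal}
R_0^m|Y(s)|\ge c\,\tau_0|E|^\nu.
\end{equation}

Let $X$ be the matrix with columns $y(s_l)-y(s_d)$, $l\le m$, so that $|\det X|=|Y(s)|$. Let
$$z=R_0^{-1}X^{-1}\big(\phi'-P-R\,y(s_d)\big).$$
By Cramer's rule $|z|\le C$ on $E_s$. Also $z^{(k)}=R_0^{-1}X^{-1}\phi^{(k+1)}$, whence
\begin{equation}\label{wr}
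|\Wr(z^{(k)})|\ge c\,\tau_0/(R_0^m|Y(s)|)\quad\text{on }E.
\end{equation}
Each $z_l^{(k)}$ has at most $m-1$ zeros, so $z_l',\dots,z_l^{(k)}$ have at most $n$ zeros each. Thus
$$\int_{\{|z_l^{(i)}|\le\lambda\}}|z_l^{(i+1)}|\le C\lambda,\qquad0\le i<k,\ \lambda>0.$$
Applying Chebyshev's inequality $km$ times, we find $E'\subset E_s$ with $|E'|\ge c|E|$ on which $|z^{(k)}|\le C|E|^{-k}$.

If $m=1$, then \eqref{goal} follows from \eqref{wr}. If $m\ge2$, choose $m$ nodes in $E'$ at which the determinant of the values of $z^{(k)}$ is, in absolute value, at least half its supremum. This determinant is $O(|E|^{-km})$. The coordinates $u$ of $z^{(k)}$ in the resulting basis satisfy $|u|_\infty\le2$ and $|\Wr(u)|\ge c|E|^{km}|\Wr(z^{(k)})|$ on $E'$. Lemma \ref{length}, applied to $\phi^{(k+1)}$, gives $|E'|^{D_{m-1}}\inf_{E'}|\Wr(u)|\le C$. With \eqref{wr} this is \eqref{goal}.
\end{proof}

The good tuples $s$ depend on $t$. The next lemma shows that this does no harm in $L^2$. Fix $\delta>0$ and $n$ compact admissible intervals, one for each variable of $\Delta$, with repetitions allowed. Since $\gamma_1'=1$, the functions $\Delta\pm\delta$ are forms. Call a box \emph{good} if it is pure for both and $|\Delta|>\delta$ on it.

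\begin{lem}\label{free}
Let $0\le r<n$ and write the variables as $(s,t)\in\R^{n-r}\times\R^r$. Let $S_1,\dots,S_N$ be boxes in $s$, and let
$$\Phi_j(x)=\int_{S_j}e^{ix\cdot\sum\gamma(s_l)}G_j(s)\,ds,\qquad\|G_j\|_2\le1.$$
Suppose that for every $t$ some $S_j\times\{t\}$ is good. Then, for $g_i$ supported in the interval of $t_i$,
$$\int\min_j|\Phi_j|^2\prod_{i=1}^r|Tg_i|^2\,dx\le C_N\delta^{-1}\prod_{i=1}^r\|g_i\|_2^2.$$
\end{lem}

\begin{proof}
We use induction on $r$, for all $N$ at once. The case $r=0$ is \eqref{HY}. Let $r\ge1$. Apply the operators $\partial_i$ to $\Delta\pm\delta$ in the variables $s$, and evaluate at the vertices of all $S_j$. This produces $O(N)$ forms in $t$. Call a box $B$ in $t$ \emph{stable} if it is pure for all of them. If $B$ is stable, $t\in B$ and $S_j\times\{t\}$ is good, then $S_j\times B$ is good by Lemma \ref{signs}(a).

Normalize $\|g_i\|_2=1$. By Lemma \ref{signs}(b) there is $M=M(n,N)$ such that, given $M$ blocks $B_1,\dots,B_M$ in one variable $t_i$ and any values of the other $t$-variables, one of the resulting boxes is stable. Hence the $NM$ boxes $S_j\times B_l$ satisfy the hypothesis with $r-1$ in place of $r$. By induction,
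\begin{equation}\label{induct}
\int\min_j|\Phi_j|^2\min_l|T(g_i1_{B_l})|^2\prod_{i'\ne i}|Tg_{i'}|^2\le C_N\delta^{-1}.
\end{equation}

Let $A\delta^{-1}$ be the best constant for the given $\Phi_j$, with integration over $\mathbb B$. Cut the interval of each $t_i$ into $K$ blocks with $\int_B|g_i|^2=1/K$, and apply \eqref{BG} to each $Tg_i$. By \eqref{induct}, the points $x$ where the broad term is the larger one for some $i$ contribute at most $C_{N,K}\delta^{-1}$. The other points contribute at most
$$(2M)^{2r}\sum_{B^1\times\dots\times B^r}\int_{\mathbb B}\min_j|\Phi_j|^2\prod_i|T(g_i1_{B^i})|^2.$$
For a stable box the integral is at most $C\delta^{-1}K^{-r}$, by \eqref{HY}. There are at most $C_NK^{r-1}$ other boxes, and each gives at most $A\delta^{-1}K^{-r}$. Thus $A\le C_{N,K}+C_NK^{-1}A$, and we take $K$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{multi}]
Normalize $\|g_i\|_2=1$ for $i\ge2$. Cut $J_1$ into $K$ blocks with $|E\cap B|=|E|/K$. Let $\mathcal B$ consist of $M$ of them, let $E'$ be the part of $E$ they cover, and put $\delta=c\,\tau_0V|E'|^\nu$. Consider the $M^d$ boxes $S$ with sides in $\mathcal B$, and fix $t\in J_2\times\dots\times J_k$. By Lemma \ref{large} for $E'$, at least $cM^d$ of the boxes $S\times\{t\}$ contain a point where $|\Delta|>\delta$. By Lemma \ref{signs}(b), one of them is good if $M=M(n)$ is large. Lemma \ref{free} and the trivial bound $|T(g_11_B)|\le|E|$ now give
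$$\int\min_{B\in\mathcal B}|T(g_11_B)|^\rho\prod_{i\ge2}|Tg_i|^2\le C|E|^{\rho-2d}\,\frac{|E|^d}\delta\le C_K\frac{|E|^\alpha}{\tau_0V}.$$
Let $A$ be the best constant in \eqref{eqmulti} over all $E$ and $g_1$, with the other data fixed and integration over $\mathbb B$. It is finite since $\rho\ge\alpha$. By \eqref{BG}, $A\le(2M)^\rho K^{1-\alpha}A+C_K$. As $\alpha>1$, we obtain $A\le C$.
\end{proof}

\section{Proof of Lemma \ref{many}}\label{secmany}

Let $E_0=\bigcup_j\{t\in I_j:|\tau(t)|\ge m_j^{D_k-D}\}$ and $\Gamma(t)=(t,\dots,t^k)$. Let $A<\infty$ be the least constant such that
\begin{equation}\label{defA}
\|Tg\|_{L^{Q,\infty}(\mathbb B)}\le A|E|^{1-D/Q}\quad\text{whenever }|g|\le1_E,\ E\subset E_0.
\end{equation}
We will use that $L^{r,\infty}$ has an equivalent norm for $r>1$. The main step is the following.

\begin{lem}\label{product}
There are $\eta,\theta\in(0,1)$ with the following property. Let $h>0$ and let $J_1,\dots,J_k$ be compact intervals, not necessarily admissible, with
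$$\dist(J_i,J_l)\ge\max(h,|J_i|/\eta),\quad i\ne l.$$
Put $v=\prod_{i<l}(\dist(J_i,J_l)/h)$. If $E_i\subset E_0\cap J_i$, $|E_i|\le h$ and $|g_i|\le1_{E_i}$, then
$$\Big\|\prod_{i=1}^kTg_i\Big\|_{L^{Q/k,\infty}(\mathbb B)}\le Cv^{-c}\big(A^{1-\theta}h^{1-D/Q}\big)^k.$$
Here $\eta$ depends only on $k$, and $\theta$ only on $k$ and $Q$.
\end{lem}

\begin{proof}
Let $\mathcal I_i$ be the family of those intervals $I=I_j\cap J_i$ for which $|E_i\cap I|>0$. For $I\in\mathcal I_i$ write $F_I=T(g_i1_I)$. Assume for now that each family is \emph{separated}, meaning that $\dist(I,I')>6(|I|+|I'|)$ for distinct members.

Fix $a_i\in J_i$, let $\pi_i=\prod_{l\ne i}|a_i-a_l|$, and define a linear map $U$ of $\R^k$ by $U\Gamma'(a_i)=\pi_ie_i$. By Lagrange interpolation, the $l$th coordinate of $U\Gamma'(t)$ is $\pm\prod_{l'\ne l}(t-a_{l'})$. For small $\eta$ it follows that $|U\Gamma'(t)-\pi_ie_i|_\infty\le\pi_i/2k$ on $J_i$. Therefore
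\begin{equation}\label{lip}
\Big|U\sum_i(\Gamma(t_i)-\Gamma(t_i'))\Big|_\infty\ge\frac12\max_i\pi_i|t_i-t_i'|,\qquad t_i,t_i'\in J_i.
\end{equation}
Put $\ell(I)=\pi_i|I|$ for $I\in\mathcal I_i$. Order $\bigcup_i\mathcal I_i$ by increasing $\ell$, breaking ties arbitrarily. Grouping terms by their first interval gives
\begin{equation}\label{para}
\prod_iTg_i=\sum_i\sum_{I\in\mathcal I_i}F_I\prod_{l\ne i}F_{l,I},\qquad F_{l,I}=\sum_{I'\in\mathcal I_l,\ I'>I}F_{I'}.
\end{equation}

We now truncate $F_I$. Let $\rho,\alpha$ be as in Lemma \ref{multi}. For $I=I_j\cap J_i$ define $\omega_I$ by
$$\omega_I^{\rho-1}=(|E_i\cap I|/|E_i|)^\alpha\,m_j^{D-D_k}.$$
Since $\alpha+D-D_k=\rho-1$, H\"older's inequality gives $\sum_{I\in\mathcal I_i}\omega_I\le1$. Fix $t_I\in I$ and a smooth $\chi$ that equals $1$ on $[-2,2]^k$ and is supported in $[-3,3]^k$. Define $\psi_I$ on $\R^k$ by
$$\hat\psi_I(\xi')=\chi\big(U(\xi'-\Gamma(t_I))/\ell(I)\big).$$
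Then $\|\psi_I\|_1\le C$ and $F_I=F_I*\psi_I$, with convolution in $x'$. For $\lambda,\epsilon>0$ put
$$F_I^\sharp=\big(F_I1_{\{|F_I|>\epsilon\lambda\omega_I\}}\big)*\psi_I,\qquad\text{so that}\qquad|F_I-F_I^\sharp|\le C\epsilon\lambda\omega_I.$$
Write \eqref{para} as $\Sigma^\sharp+\Sigma^\flat$, where $\Sigma^\sharp$ is obtained by replacing the leading factor $F_I$ with $F_I^\sharp$. Each $F_{l,I}$ obeys \eqref{defA}. By the H\"older and triangle inequalities,
\begin{equation}\label{flat}
\|\Sigma^\flat\|_{L^{Q/(k-1),\infty}(\mathbb B)}\le C\epsilon\lambda\,(Ah^{1-D/Q})^{k-1}.
\end{equation}

For fixed $i$, the corresponding part of $\Sigma^\sharp$ is a sum of terms $F^\sharp_{I^i}\prod_{l\ne i}F_{I^l}$ with $I^l\in\mathcal I_l$ and $\ell(I^l)\ge\ell(I^i)$. These terms have disjoint Fourier supports. Indeed, on the Fourier support of such a term we have $|U(\xi'-\sum_l\Gamma(t_l))|_\infty\le3\ell(I^i)$ for some $t_l\in I^l$. If the supports for $(I^l)$ and $(\tilde I^l)$ meet, then \eqref{lip} gives, for each $l$,
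$$\pi_l\dist(I^l,\tilde I^l)\le6\big(\ell(I^i)+\ell(\tilde I^i)\big)\le6\pi_l\big(|I^l|+|\tilde I^l|\big).$$
By separation, $I^l=\tilde I^l$.

Next, $|F_I^\sharp|^2\le C(\epsilon\lambda\omega_I)^{2-\rho}\,|F_I|^\rho*|\psi_I|$. A translation of $F_I$ is a modulation of $g_i$, so Lemma \ref{multi} yields
$$\Big\|F^\sharp_{I^i}\prod_{l\ne i}F_{I^l}\Big\|_2^2\le C(\epsilon\lambda)^{2-\rho}\,\frac{\omega_{I^i}|E_i|^\alpha}{vh^{D_{k-1}}}\prod_{l\ne i}|E_l\cap I^l|.$$
We sum by orthogonality. Since $\alpha>1$ and $\alpha+k-1-D_{k-1}=Q-D$,
\begin{equation}\label{sharpL2}
\|\Sigma^\sharp\|_2^2\le C(\epsilon\lambda)^{2k-Q}h^{Q-D}\zeta,\qquad\zeta=v^{-1}\prod_l(|E_l|/h).
\end{equation}
By \eqref{flat} and \eqref{sharpL2},
$$\lambda^Q\Big|\Big\{x\in\mathbb B:\prod_i|Tg_i|>\lambda^k\Big\}\Big|\le Ch^{Q-D}\big(\epsilon^{2k-Q}\zeta+\epsilon^{Q/(k-1)}A^Q\big).$$
As $Q>2k$, optimizing in $\epsilon$ gives, for some $\theta\in(0,1)$,
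\begin{equation}\label{separated}
\Big\|\prod_iTg_i\Big\|_{L^{Q/k,\infty}(\mathbb B)}\le C\zeta^{\theta k/Q}\big(A^{1-\theta}h^{1-D/Q}\big)^k.
\end{equation}

It remains to remove the separation assumption. By Vitali's covering lemma for the $13$-fold dilates, a finite disjoint family of intervals has a separated subfamily with at least $1/39$ of the total length. Repeating this splits $\mathcal I_i$ into separated families, indexed by $r\ge0$, of total length at most $(38/39)^r|J_i|\le(38/39)^rvh$. Apply \eqref{separated} to each choice of $k$ such families. Since
$$\sum_{r\ge0}\min\big(1,(38/39)^rv\big)^{\theta k/Q}\le C\log(2v),$$
the sum is at most $Cv^{-\theta k/Q}(\log2v)^k(A^{1-\theta}h^{1-D/Q})^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
Let $|g|\le1_E$ with $E\subset E_0$ and $|E|>0$. Cut an interval containing $E$ into $K$ consecutive blocks with $|E\cap B|=h:=|E|/K$. Any $M=2k-1$ of them include $k$ blocks with mutual distances at least $h$. By \eqref{BG},
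\begin{equation}\label{top}
|Tg|\le M\max_B|T(g1_B)|+K\max_{B_1,\dots,B_k}\prod_{i=1}^k|T(g1_{B_i})|^{1/k},
\end{equation}
where the second maximum is over such $k$-tuples.

Cut each $B_i$ into intervals $J$ whose lengths grow geometrically away from its endpoints. We can arrange that $|J|\le\eta(h+\dist(J,\partial B_i))$, and that only $O(1+r)$ of them lie within $2^rh$ of $\partial B_i$, for each $r\ge0$. Every tuple $(J_1,\dots,J_k)$ so obtained satisfies the hypotheses of Lemma \ref{product}, and only $O((1+r)^k)$ tuples have $v\le2^r$. Hence the sum of $v^{-c}$ over the tuples is bounded, for any fixed $c>0$. Now \eqref{top} gives
$$A\le CK^{(D+1)/Q-1}A+C_KA^{1-\theta}.$$
Thus $A\le C$, and we may replace $\mathbb B$ by $\R^n$. This holds for every $Q>D+1$. Interpolating between weak type bounds, we get \eqref{mixed} for $a=b=Q$, and also
$$\Big\|\prod_iTg_i\Big\|_{Q/k}\le Cv^{-c}h^{k(1-D/Q)}$$
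in the situation of Lemma \ref{product}.

In that situation all $J_i$ lie in an interval of length $Cvh$. For fixed $x''$, the spectrum of $\prod Tg_i$ therefore lies in a parallelepiped of volume $C(vh)^{D_k}$. For $b>Q$ close to $Q$, Bernstein's inequality gives
$$\Big\|\prod_iTg_i\Big\|_{Q/k,\,b/k}\le Cv^{-c/2}h^{k\left(1-\frac{D-D_k}Q-\frac{D_k}b\right)}.$$
We sum over the tuples and use \eqref{top} again, now for the best constant in \eqref{mixed} on $\mathbb B$ with $a=Q$. The narrow term is absorbed as before, because $\|\max_B|F_B|\|_{Q,b}^Q\le\sum_B\|F_B\|_{Q,b}^Q$ and the exponent of $|E|$ exceeds $1/Q$. So \eqref{mixed} holds at $(Q,b)$.

It also holds at $(\infty,Q)$, by Lemma \ref{onearc} for the curve $\Gamma$ in $\R^k$. By H\"older's inequality, the set of $(1/a,1/b)$ for which \eqref{mixed} holds is convex. It contains a diagonal segment around $(1/Q,1/Q)$ and a point on each side of the diagonal. Hence it contains a neighborhood of $(1/Q,1/Q)$.
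\end{proof}

\section{Proof of Theorems \ref{main} and \ref{count}}\label{secthm}

By monotone convergence we may work with finitely many compact intervals $I_j$. Let $q=p'/D$ until the last paragraph of this section. Then $p<q$ and $q'<Q$, and the range of $p$ is open. By the Marcinkiewicz theorem \cite[Chapter V]{SW}, it suffices to prove restricted type bounds for the restriction operator or for its adjoint.

If $k=0$, then $\sigma=1$, and Theorem \ref{main}(i) follows from Lemma \ref{onearc} by duality and summation.

For $k=1$ we use a classical Littlewood--Paley argument (compare \cite{CT}). Let $|f|\le1_G$ with $|G|<\infty$, and put $\hat f_j(\xi)=1_{I_j}(\xi_1)\hat f(\xi)$. The weak $(1,1)$ bound for the Hilbert transform gives
$$\sum_j\|f_j\|_p^{p'}\le C\sum_j\|f_j\|_{L^{1,\infty}}^{p'-2}\|f_j\|_2^2\le C|G|^{p'-1}.$$
For $t$ interior to $I_j$, the function $\hat f_j$ agrees with the continuous function $\hat f$ near $\gamma(t)$. Mollifying $\hat f_j$ and using Lemma \ref{onearc} and Fatou's lemma, we get $\int_{I_j}|\hat f(\gamma)|^qw_0\le C\|f_j\|_p^q$. As $\sigma=1-q/p'$, H\"older's inequality bounds the left side of \eqref{damped} by $C\|c\|_{\ell^{1/\sigma}}|G|^{q/p}$, as required.

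For $k\ge2$ we prove more: summability is needed only on each dyadic level of the weight.

\begin{thm}\label{levels}
Let $k\ge2$, and let $w\ge0$ vanish outside a union of disjoint admissible intervals $I_j$. Suppose that for each $r\in\mathbb Z$ there are $m_{r,j}\ge0$ with $\sum_jm_{r,j}\le1$ and
$$w\le m_{r,j}^\sigma w_0\quad\text{on }I_j\cap\{2^r\le w<2^{r+1}\}.$$
Then \eqref{restriction} holds for $1<p<1+1/D$ and $q=p'/D$, with $C=C_{n,p}$.
\end{thm}

\begin{proof}
Let $|g|\le1_E$. We must show that $\|T(gw)\|_Q\le C(\int_Ew)^{1/q'}$. Put
$$E_r=E\cap\{2^r\le w<2^{r+1}\},\quad F_r=T(gw1_{E_r}),\quad y_r=\Big(\int_{E_r}w\Big)^{1/q'}.$$
On $E_r\cap I_j$ we have $|\tau|\ge2^{rD}m_{r,j}^{D_k-D}$. So Lemma \ref{many} applies once the last coordinate of $\gamma$ is multiplied by $2^{-rD}$. For small $\epsilon\ge0$ let
$$\frac1{a_\pm}=\frac1Q\pm\epsilon,\qquad\frac1{b_\pm}=\frac1Q\mp\epsilon\,\frac{D-D_k}{D_k}.$$
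Undoing the dilation in $x_n$, we obtain
$$\|F_r\|_{a_\pm,b_\pm}\le C2^{r(1-D/a_\pm)}|E_r|^{1/q'}\le C2^{\mp\epsilon Dr}y_r.$$
Hence $\|F_r\|_Q\le Cy_r$ and, by H\"older's inequality,
$$\|F_rF_{r'}\|_{Q/2}\le C2^{-c|r-r'|}y_ry_{r'}.$$
Let $L=\lceil Q\rceil$. We have $|\sum F_r|^Q\le(\sum|F_r|^{Q/L})^L$. Expand, and apply H\"older's inequality with the two extreme indices paired:
$$\int\Big|\sum_rF_r\Big|^Q\le C\sum_{r_1\le\dots\le r_L}2^{-c(r_L-r_1)}\prod_{i=1}^Ly_{r_i}^{Q/L}\le C\sum_ry_r^Q.$$
Since $Q>q'$, the last sum is at most $(\int_Ew)^{Q/q'}$.
\end{proof}

For Theorem \ref{main}(i), normalize $\|c\|_{\ell^{1/\sigma}}=1$ and take $w=\sum c_j1_{I_j}w_0$ and $m_{r,j}=c_j^{1/\sigma}$.

For Theorem \ref{count}, let $I_j$ be the components of $\{\phi^{(n)}\ne0\}$. Both factors of $w$ are nondecreasing functions of $|\phi^{(n)}|$. So each of them varies by a factor of at most $2$ on $\{2^r\le w<2^{r+1}\}$. Let $N_r$ be the largest value of $N(|\phi^{(n)}|)$ on this set. Then $w\le2N_r^{-\sigma}w_0$ there. At most $N_r$ intervals $I_j$ meet the set: given points of the set in finitely many distinct $I_j$, apply the definition of $N$ to the least value of $|\phi^{(n)}|$ at these points. Thus Theorem \ref{levels} applies to $w/2$.

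Finally, let $q<p'/D$ and $\vartheta=Dq/p'$, so that $\beta=(1-\vartheta)/(1-\vartheta+\sigma\vartheta)$. With $c_j=\mu_j^{\beta\sigma}$, H\"older's inequality gives
$$\sum_j\int_{I_j}|\hat f(\gamma)|^qw_0\le\Big(\sum_jc_j\int_{I_j}|\hat f(\gamma)|^{p'/D}w_0\Big)^\vartheta\Big(\sum_j\mu_j^\beta\Big)^{1-\vartheta}.$$
Theorem \ref{main}(ii) now follows from part (i).

\section{Proof of Proposition \ref{sharp} and Corollary \ref{classes}}\label{examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
Normalize $\|c\|_{\ell^{1/\sigma}}=1$ and cut $[0,1]$ into intervals $J_j$ of lengths $\ell_j=c_j^{1/\sigma}$. Let $\chi\in C_c^\infty(0,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[1/3,2/3]$. On $J_j$ put $\phi=\chi(u)(u^{k+1},\dots,u^n)$, where $u:J_j\to[0,1]$ is an affine bijection. The middle third $I_j$ of $J_j$ is admissible, and $|\tau|=C\ell_j^{D_k-D}$ there. Thus $\mu_j=C\ell_j^{1-\sigma}$ and $\sum c_j\mu_j=C$. The curve lies in the unit cube, so a fixed $f$ with $\hat f=1$ on the cube proves the first claim.

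If all $\ell_j=1/N$, then $\sum\mu_j$ and $\|\mu\|_{\ell^\beta}^{1-Dq/p'}$ are both comparable to $N^\sigma$. A larger $\beta$ would give a smaller power of $N$. For the last claim take $\phi(t)=\sin Nt$ on $[0,1]$. This curve stays in a fixed cube, $\{\phi^{(n)}\neq0\}$ has $O(N)$ components, and $\int w_0\ge cN^{2/(n+1)}$.
\end{proof}

Now let $\phi$ be smooth on $[0,1]$, and allow constants to depend on it. As in \cite{Je}, we consider all orderings of the components of $\phi$. Each ordering has its own function $\Pi=L_{k+1}\cdots L_n$. Expand the Wronskians successively along their highest derivatives. This shows that for each $t$ some ordering has $|L_m(t)|\ge c|\tau(t)|$ for all $m>k$, and hence
\begin{equation}\label{pivot}
|\Pi(t)|\ge c|\tau(t)|^{n-k}.
\end{equation}
The components $I_j$ of $\{\Pi\ne0\}$ are admissible for the reordered curve. Put $M_j=\sup_{I_j}|\Pi|$.

By \cite[Lemma 1]{Sj}, $\sum M_j^\delta<\infty$ for every $\delta>0$. Apply Theorem \ref{main}(i) with $c_j=M_j^{\varepsilon/(n-k)}$ and sum over the orderings. By \eqref{pivot} we get \eqref{restriction} with $w=w_\varepsilon$ and $q=p'/D$. H\"older's inequality then gives it with $w=w_0$ and $q<p'/D$. These are the results of \cite{Sj,CFW,Je} for $C^\infty$ curves. In the Gevrey case we replace Sj\"olin's lemma by the following.

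\begin{lem}\label{gevrey}
Let $\varphi\in G^\kappa$ be real-valued, with $\kappa>1$. Let $I_j$ be the components of $\{\varphi\ne0\}$ and $M_j=\sup_{I_j}|\varphi|$. Then
$$\sum_j\big(\log(e+1/M_j)\big)^{-\kappa}<\infty.$$
\end{lem}

\begin{proof}[Proof of Corollary \ref{classes}]
(i) If $\phi\in G^\kappa$, then $\Pi\in G^\kappa$. Sufficiency follows from the argument just given, with $c_j=(\log(e+1/M_j))^{-\kappa\sigma}$.

Suppose that the condition on $\Theta$ fails. Choose $\lambda_j\ge2^j$ with
$$\Theta(e^{-(n-k)\lambda_j})\lambda_j^{\kappa\sigma}\ge j^3.$$
Take disjoint intervals $J_j\subset[0,1]$ of lengths $j^{-2}/2$. Choose the cutoff $\chi$ above in $G^{\kappa'}$, where $1<\kappa'<\kappa$, and let $\chi_j$ be its affine copy on $J_j$. Put
$$Z(t)=(\sin t,\sin2t,\dots,\sin(n-k)t),\qquad\phi(t)=\sum_je^{-\lambda_j}\chi_j(t)Z(\lambda_j^\kappa t).$$
We have $j^2\le C\lambda_j^{\kappa-\kappa'}$, and $\lambda^{ai}\le C_a^i\,i!^ae^{\lambda/4}$ for $a>0$ and integers $i\ge0$. By the Leibniz rule, the $m$th derivative of the $j$th term is at most $C^{m+1}m!^\kappa e^{-\lambda_j/2}$. So $\phi\in G^\kappa$.

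Since $\Wr(Z^{(k+1)})$ is a nonzero trigonometric polynomial, for large $j$ we have
$$|\tau|\ge c\,e^{-(n-k)\lambda_j}\lambda_j^{\kappa(D-D_k)}\ge e^{-(n-k)\lambda_j}$$
on a fixed proportion of $J_j$. Hence $\int_{J_j}w\ge c\,j\,e^{-(n-k)\lambda_j/D}$. But $\gamma(J_j)$ lies in $[-1,1]^k\times[-e^{-\lambda_j},e^{-\lambda_j}]^{n-k}$. Testing \eqref{restriction} on a bump function $\hat f$ adapted to this box gives $\int_{J_j}w\le Ce^{-(n-k)\lambda_j/D}$, a contradiction.

(ii) If $\tau\not\equiv0$, then the components of $\gamma'$ are linearly independent, so each $L_m$ is a nonzero polynomial of degree $O(N)$. Up to finitely many points, $\R$ is a union of $O(N)$ admissible intervals. Theorem \ref{main}(i) with $c_j=1$ gives the upper bound.

For the lower bound, let $\phi$ be the Taylor polynomial of degree $N$ of $Z(\epsilon Nt)$, with $\epsilon=\epsilon(n)$ small. The remainder is $O(2^{-N})$ in $C^n[0,1]$. Thus $\gamma([0,1])$ lies in a fixed cube and has affine length at least $cN^\sigma$ for large $N$.
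\end{proof}

\section{Appendix}\label{appendix}

We prove Lemma \ref{gevrey}. Let $|\varphi^{(m)}|\le B^{m+1}m!^\kappa$ and put $r_m=m^{1-\kappa}/(eB)$. If an interval $J\subset[0,1]$ of length at most $r_m$ contains $m$ zeros of $\varphi$, the remainder formula for polynomial interpolation gives
\begin{equation}\label{zeros}
\sup_J|\varphi|\le r_m^mB^{m+1}m!^{\kappa-1}\le Be^{-m}.
\end{equation}
Let $m_j$ be the least positive integer with $Be^{-m_j}<M_j$. Then $m_j\le C\log(e+1/M_j)$, so it suffices to show that $\sum m_j^{-\kappa}<\infty$. After discarding at most one interval, the left endpoints $z_j$ of the $I_j$ are distinct zeros of $\varphi$.

The indices with $|I_j|>r_{m_j}/2$ satisfy $\sum m_j^{1-\kappa}\le C\sum|I_j|<\infty$. For any other index, the closed interval $J_j$ of length $r_{m_j}$ centered at $z_j$ contains $I_j$. By \eqref{zeros}, it contains fewer than $m_j$ zeros.

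Take finitely many indices of the second kind and run through them in order of increasing $m_j$. Select $j$ unless $z_j$ lies in an interval already selected. As $r_m$ decreases, the middle halves of the selected $J_j$ are disjoint. Each selected $j$ accounts for fewer than $m_j$ indices $j'$, all with $m_{j'}\ge m_j$. Therefore
$$\sum_{j'}m_{j'}^{-\kappa}\le\sum_{j\text{ selected}}m_j^{1-\kappa}=eB\sum_{j\text{ selected}}|J_j|\le2eB(1+r_1).$$
This bound does not depend on the finite set of indices, and the lemma follows.

\end{document}
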